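\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\oF}{\overline F}
\newcommand{\CW}{\mathcal W}
\newcommand{\CM}{\mathcal M}
\newcommand{\CE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Rational curves with cross-ratio constraints]{A short proof of the realization theorem for rational curves with cross-ratio constraints}
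\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tyomkin's realization and correspondence theorems for rational curves in toric varieties subject to tangency, incidence, and cross-ratio conditions. One identity turns all the conditions into a system of equations that is binomial modulo the uniformizer, and such a system defines a free module whose rank is the determinant of its exponents. The argument allows vertices of any valency and fields of any characteristic, equal or mixed.
\end{abstract}
\keywords{Rational curves, toric varieties, tropical correspondence.}
\maketitle

\section{Introduction}

\subsection{Background}
Cross-ratio conditions have been part of the enumerative geometry of rational curves since Kontsevich's recursion \cite{KM94}, which comes from fixing the cross-ratio of four marked points and letting it degenerate. Mikhalkin \cite{Mik05} later reduced the count of curves on toric surfaces to a weighted count of tropical curves. Nishinou and Siebert \cite{NS06} did the same for rational curves in toric varieties of any dimension, by logarithmic deformation theory.

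Other proofs followed. The one in \cite{Tyo12} uses toric stacks. Gross \cite{Gro16} uses tropical intersection theory and lifting theorems such as that of Osserman and Payne \cite{OP13}. Ranganathan \cite{Ran17} uses the skeleton of the space of logarithmic stable maps. The last two proofs count curves through general constraints in characteristic zero.

The version that concerns us is due to Tyomkin \cite{Tyo17}. It allows cross-ratio conditions, special constraints, vertices of any valency, and any characteristic. It underlies Goldner's counts \cite{Gol18}, and Blomme \cite{Blo20} has adapted its proof to real curves. To our knowledge, the proof in \cite{Tyo17} has remained the simplest one in this generality.

\subsection{The goals of the paper, the results, and the approach}
We reprove the two main results of \cite{Tyo17}. The \emph{Realization} theorem (Theorem~\ref{thm:real}) says that a regular tropical solution of the constraints lifts to an algebraic solution, and it counts the lifts in the rigid three-valent case. The \emph{Correspondence} theorem (Theorem~\ref{thm:corr}) is its consequence for general constraints. We also prove the count with multiplicities in small characteristic (Proposition~\ref{prop:small}), which is sketched in \cite[Remark~3]{Tyo17}.

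The original proof has two stages, and we shorten both. Its first stage attaches a coordinate and a character to each vertex of the tropical curve. It then derives transition formulas, a gluing equation for each edge, and three families of correction factors. We write the map once, as a product of linear factors, so there is nothing to glue. Every constraint becomes a monomial in the differences of the marked points, and one identity (Lemma~\ref{lem:identity}) gives all the leading terms.

The second stage solves the equations by a flatness criterion, a quasi-section built from the Hauptidealsatz and normalization, and an \'etaleness argument. An alternative by successive approximation is sketched in \cite[\S6.3]{Tyo17}, but it excludes small characteristic. We replace this stage by Lemma~\ref{lem:free}, which exhibits a monomial basis of the algebra defined by the equations. The existence of solutions, their number, and their field of definition are all read off from this algebra.

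Several ingredients are borrowed. The product formula is classical. Speyer \cite{Spe07} used it to lift unconstrained tropical curves, and Gross \cite{Gro16} used the fact that it makes the evaluation maps monomial. From \cite{Tyo17} we take the idea that the equations deform a homomorphism of tori, the expansion \eqref{eq:points} of the marked points, the map $\varrho$, and the dimension count of Section~\ref{sec:corr}. Lemma~\ref{lem:free} is an instance of the standard principle that bases of complete torsion-free modules lift from the reduction. Our contribution is the shorter route through these ingredients.

Beyond textbook algebra and toric geometry, we quote only the construction of the tropicalization and the fact that it is balanced \cite[Lemma~2.23]{Tyo12}. Both are needed to state the theorems, and both are quoted in \cite{Tyo17} as well. No result of \cite{Tyo17} is assumed.

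\section{Preliminaries}

\subsection{Conventions and notation}

\subsubsection{Valuations}
Let $F$ be a complete discretely valued field whose residue field $k$ is algebraically closed. Let $\nu\colon\oF\to\QQ\cup\{\infty\}$ be the valuation on an algebraic closure, and $R$ its valuation ring. The letter $K$ always stands for a finite extension of $F$ in $\oF$, with ring of integers $K^o$ and uniformizer $\pi$. Such a field is complete and has residue field $k$.

\subsubsection{Tori}
The torus with cocharacter lattice $\Lambda$ is denoted by $T_\Lambda$. Thus $T_\Lambda(\oF)=\Lambda\otimes\oF^\times$, and we write $a^n$ for $n\otimes a$. The valuation gives a homomorphism $\nu\colon T_\Lambda(\oF)\to\Lambda_\QQ$ with kernel $T_\Lambda(R)$. A map of lattices induces maps of tori and of $\QQ$-vector spaces. These commute with $\nu$ and are denoted by the same letter.

Fix dual lattices $N$ and $M$, an integer $r\ge3$, and vectors $n_1,\dots,n_r\in N$ with sum zero. The $n_i$ may be zero or non-primitive.

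\subsubsection{Tropical curves}
Let $\Gamma$ be a metric tree with unbounded edges $e_1,\dots,e_r$, called ends. We require that all vertices have valency at least three and that all bounded edges $\gamma$ have lengths $|\gamma|\in\QQ_{>0}$. Write $V$ for the set of (finite) vertices, $E$ for the set of bounded edges, and $v_i$ for the vertex of $e_i$.

Orient the edges away from the root $o:=v_r$, and let $\gamma^-$ and $\gamma^+$ be the tail and the head of $\gamma$. Let $P_w\subseteq E$ be the set of edges between $o$ and $w\in V$, and put
\[
P_i:=P_{v_i},\qquad d_{ij}:=\sum_{\gamma\in P_i\cap P_j}|\gamma|\quad(i\ne j).
\]
Note that $P_r=\emptyset$. Also $\min_{i<j<r}d_{ij}=0$, since at least two edges other than $e_r$ leave $o$.

A \emph{tropical curve} is such a tree together with a map $h\colon V\to N_\QQ$ for which the outgoing slopes at each vertex add up to zero. Here $e_i$ has slope $n_i$, and an edge $\gamma$ traversed from $w$ to $w'$ has slope $(h(w')-h(w))/|\gamma|$. These are the stable rational $N_\QQ$-parameterized $\QQ$-tropical curves of \cite{Tyo17} of the given degree. Adding the balancing conditions at the vertices beyond $\gamma\in E$ gives
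\begin{equation}\label{eq:slope}
h(\gamma^+)-h(\gamma^-)=|\gamma|\,n_\gamma,\qquad\text{where}\quad n_\gamma:=\sum_{j\,:\,\gamma\in P_j}n_j .
\end{equation}
So $h$ is determined by $h(o)$. The curve is \emph{defined over $K$} if all $|\gamma|$ lie in $\nu(\pi)\ZZ$ and all $h(w)$ lie in $\nu(\pi)N$.

\subsection{The constraints}
The constraints consist of
\begin{itemize}
\item for each $i\le r$, a sublattice $L_i\subseteq N$ containing $n_i$, with $N/L_i$ torsion-free, and a point $\zeta_i\in T_{N/L_i}(\oF)$;
\item a list $J$ of $s$ quadruples $I=(i_1,i_2,i_3,i_4)$ of distinct indices, and a scalar $\lambda_I\in\oF^\times$ for each of them.
\end{itemize}
We collect them into one point
\[
\kappa:=\big((\zeta_i),(\lambda_I)\big)\in T_{\Lambda'}(\oF),\qquad \Lambda':=\bigoplus_{i=1}^r N/L_i\oplus\ZZ^J .
\]

\subsubsection{The algebraic side}
Let $X$ be the toric variety whose fan is generated by the cones $\RR_{\ge0}n_i$, and let $O_i\subseteq X$ be the closure of the $T_{L_i}$-orbit $\zeta_i$. Let $\CM$ be the set of isomorphism classes of maps $f\colon(C;q_1,\dots,q_r)\to X$ over $\oF$, where $C$ is a smooth projective rational curve with distinct marked points and
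\[
\operatorname{div}(f^*x^m)=\sum_i(n_i,m)\,q_i\qquad\text{for all }m\in M.
\]
The subset $\CW\subseteq\CM$ is defined by the conditions
\[
f(q_i)\in O_i\quad(i\le r),\qquad
\frac{(q_{i_3}-q_{i_1})(q_{i_4}-q_{i_2})}{(q_{i_4}-q_{i_1})(q_{i_3}-q_{i_2})}=\lambda_I\quad(I\in J).
\]
The point $f(q_i)$ lies in the affine chart of the cone $\RR_{\ge0}n_i$. In that chart $O_i$ has the equations $x^m=\zeta_i(m)$, where $m$ runs over the annihilator $L_i^0\subseteq M$. Hence $\CW=\ev^{-1}(\kappa)$, where the components of $\ev(f)\in T_{\Lambda'}(\oF)$ are the characters $m\mapsto(f^*x^m)(q_i)$ of the lattices $L_i^0$ and the $s$ cross-ratios.

\subsubsection{The tropical side}
Set $\epsilon(\gamma,I)=1$ if $\gamma$ separates $e_{i_1},e_{i_3}$ from $e_{i_2},e_{i_4}$. Set $\epsilon(\gamma,I)=-1$ if it separates $e_{i_1},e_{i_4}$ from $e_{i_2},e_{i_3}$, and $\epsilon(\gamma,I)=0$ in all other cases. The set $\CW^\tr$ consists of the isomorphism classes of tropical curves with
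\[
h(v_i)\bmod (L_i)_\QQ=\nu(\zeta_i)\quad(i\le r),\qquad
\sum_{\gamma\in E}\epsilon(\gamma,I)|\gamma|=\nu(\lambda_I)\quad(I\in J).
\]

\subsection{Regularity}
As in \cite{Tyo17}, let $\CE^1$ and $\CE^2$ be the kernel and the cokernel of the map $\theta\colon N^V\oplus\ZZ^E\to N^E\oplus\Lambda'$ that sends $\big((a_w),(\ell_\gamma)\big)$ to
\[
\Big(\big(a_{\gamma^-}-a_{\gamma^+}+\ell_\gamma n_\gamma\big)_\gamma,\ \big(a_{v_i}\bmod L_i\big)_i,\ \big({\textstyle\sum_\gamma}\epsilon(\gamma,I)\ell_\gamma\big)_I\Big).
\]
A curve in $\CW^\tr$ is \emph{$G$-regular} if $\CE^2\otimes G=0$. Thus $\QQ$-regularity means that $\CE^2$ is finite, and $k$-regularity means that moreover $\operatorname{char}k\nmid|\CE^2|$.

Since $\Gamma$ is a tree, the $N^E$-component of $\theta$ is surjective, and the coordinates $a_o,\ell_\gamma$ identify its kernel with $\Lambda:=N\oplus\ZZ^E$. On this kernel $\theta$ becomes
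\[
\varrho\colon\Lambda\to\Lambda',\qquad
\varrho(a,\ell)=\Big(\big(a+{\textstyle\sum_{\gamma\in P_i}}\ell_\gamma n_\gamma\bmod L_i\big)_i,\ \big({\textstyle\sum_\gamma}\epsilon(\gamma,I)\ell_\gamma\big)_I\Big).
\]
By the snake lemma, $\CE^1=\Ker\varrho$ and $\CE^2=\Coker\varrho$. By \eqref{eq:slope},
\begin{equation}\label{eq:Wtr}
(\Gamma,h)\in\CW^\tr\iff\varrho(\tau)=\nu(\kappa),\qquad\text{where}\quad\tau:=\big(h(o),(|\gamma|)_\gamma\big)\in\Lambda_\QQ .
\end{equation}

\section{Tropicalization}

We recall the definition of $\Tr(f)=(\Gamma,h)$ for $f\in\CM$. Take the stable model of the marked curve over $K^o$, where $K$ is a field of definition of $f$ and the marked points. Then $\Gamma$ is the dual tree of the reduction, and a node with local equation $xy=\eta$ gives an edge of length $\nu(\eta)$. If $g$ is a rational function over $K$ with zeros and poles only at marked points, put $h_g(w):=\nu(\pi)\ord_{C_w}(g)$, where $C_w$ is the component of the vertex $w$. Then $h(w)(m):=h_{f^*x^m}(w)$. We need two properties.
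\begin{enumerate}
\item[(T1)] The function $h_g$ is balanced when each $e_i$ is given the slope $\ord_{q_i}(g)$. This is \cite[Lemma~2.23]{Tyo12}.
\item[(T2)] If $\ord_{q_i}(g)=0$, then $h_g(v_i)=\nu(g(q_i))$. Indeed, multiply $g$ by a power of $\pi$ so that $h_g(v_i)=0$. Its divisor on the model then misses the specialization of $q_i$, so $g$ is a unit there.
\end{enumerate}

Choose a coordinate $y$ on $C$ with $q_r=\infty$, and regard the other marked points as elements of $\oF$. A rational function is determined by its divisor up to a scalar, so
\begin{equation}\label{eq:f}
f(y)=c\prod_{j<r}(y-q_j)^{n_j}
\end{equation}
for a unique $c\in T_N(\oF)$. Conversely, any $c$ and any distinct $q_1,\dots,q_{r-1}$ define an element of $\CM$. For distinct $i,j<r$ put
\[
q_{ij}:=q_i-q_j,\qquad q_{ir}=q_{ri}:=1 .
\]
Call $y$ \emph{normalized} if $\min_{i<j<r}\nu(q_{ij})=0$. This can always be arranged by rescaling.

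\begin{lem}\label{lem:trop}
For a map \eqref{eq:f} and a tropical curve $(\Gamma,h)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $y$ is normalized and $\Tr(f)=(\Gamma,h)$;
\item[(b)] $\nu(c)=h(o)$, and $\nu(q_{ij})=d_{ij}$ for all $i\ne j$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (a), and put $h_j:=h_{y-q_j}$ for $j<r$. By (T1) and \eqref{eq:slope}, applied with the lattice $\ZZ$, the function $h_j$ has slope $1$ on $P_j$ and slope $0$ on the other bounded edges. By (T2), for distinct $i,j<r$,
\[
\nu(q_{ij})=h_j(v_i)=h_j(o)+d_{ij}.
\]
Exchanging $i$ and $j$ shows that $h_j(o)$ does not depend on $j$, and taking the minimum shows that it is zero. Now \eqref{eq:f} gives $h(o)=\nu(c)$, and (b) follows.

Assume (b). Then $y$ is normalized, so by the first part $\Tr(f)$ and $(\Gamma,h)$ have the same $d_{ij}$ and the same $h(o)$. These data determine a tropical curve, because $\Gamma$ is obtained from $r$ rays issuing from $o$ by gluing the $i$-th to the $j$-th along an initial segment of length $d_{ij}$.
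\end{proof}

In terms of \eqref{eq:f}, the evaluation map is
\begin{equation}\label{eq:ev}
\ev(f)=\Phi\big(c,(q_{ij})\big):=\bigg(\Big(c\prod_{j\ne i}q_{ij}^{\,n_j}\bmod T_{L_i}\Big)_i,\ \Big(\frac{q_{i_3i_1}\,q_{i_4i_2}}{q_{i_4i_1}\,q_{i_3i_2}}\Big)_I\bigg).
\end{equation}
To check this, let $m\in L_i^0$, so that $(n_i,m)=0$. If $i<r$, the factor $y-q_i$ is absent from $f^*x^m$. If $i=r$, then $f^*x^m$ is $c(m)$ times a ratio of monic polynomials of equal degree. In a cross-ratio, the two factors involving $\infty$ cancel. We regard $\Phi$ as a homomorphism of tori, with the $q_{ij}$ as independent variables.

\begin{lem}\label{lem:identity}
For $t\in(\oF^\times)^E$ put $t_{ij}:=\prod_{\gamma\in P_i\cap P_j}t_\gamma$. Then
\[
\ev(f)=\varrho(c,t)\cdot\Phi\big(1,(q_{ij}/t_{ij})\big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:ev}, we must show that $\Phi(c,(t_{ij}))=\varrho(c,t)$. Both sides depend on $c$ in the same way. Fix $\gamma\in E$, and let $\delta_i$ be $1$ if $\gamma\in P_i$ and $0$ otherwise. The exponent of $t_\gamma$ in $t_{ij}$ is $\delta_i\delta_j$. So its exponents in the $i$-th and the $I$-th components of $\Phi(c,(t_{ij}))$ are
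\[
\delta_i\sum_{j\ne i}\delta_jn_j\equiv\delta_in_\gamma \pmod{L_i}
\qquad\text{and}\qquad
(\delta_{i_1}-\delta_{i_2})(\delta_{i_3}-\delta_{i_4})=\epsilon(\gamma,I).
\]
These are its exponents in $\varrho(c,t)$.
\end{proof}

\begin{cor}
The map $\Tr$ sends $\CW$ to $\CW^\tr$.
\end{cor}

\begin{proof}
Let $f\in\CW$ and $(\Gamma,h)=\Tr(f)$. Take $y$ normalized and choose $t$ with $\nu(t_\gamma)=|\gamma|$. By Lemma~\ref{lem:trop}, $\nu(c,t)=\tau$ and all $q_{ij}/t_{ij}$ are units. So Lemma~\ref{lem:identity} gives $\nu(\kappa)=\varrho(\tau)$.
\end{proof}

\section{Realization}

\begin{thm}[Realization, {\cite[Theorem~4.2]{Tyo17}}]\label{thm:real}
Let $(\Gamma,h)\in\CW^\tr$ be $\QQ$-regular, and let $K$ be a field over which $\kappa$ and $(\Gamma,h)$ are defined.
\begin{enumerate}
\item There is $f\in\CW$ with $\Tr(f)=(\Gamma,h)$.
\item Suppose also that $(\Gamma,h)$ is $k$-regular and three-valent, and that $\CE^1=0$. Then there are exactly $|\CE^2|$ such maps $f$, and each is defined over $K$.
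\end{enumerate}
\end{thm}

\begin{rem}
The statement in \cite{Tyo17} also assumes that $\nu(\lambda_I)\ne0$ for all $I$. We do not use this. It follows from $\QQ$-regularity anyway, since for fixed $I$ the non-zero numbers $\epsilon(\gamma,I)$ have the same sign.
\end{rem}

\subsection{The maps with given tropicalization}
Label each edge $\gamma\ne e_r$, bounded or not, by a constant $\beta_\gamma\in K^o$, so that edges with a common tail have labels that are distinct modulo $\pi$. This is possible because $k$ is infinite. At three-valent vertices use the labels $0$ and $1$. Let
\[
\cD:=\{(c,t)\in T_\Lambda(\oF)\mid\nu(c,t)=\tau\},
\]
and for $(c,t)\in\cD$ set
\begin{equation}\label{eq:points}
z_w:=\prod_{\gamma\in P_w}t_\gamma\quad(w\in V),\qquad
q_i:=\sum_{\gamma\in P_i\cup\{e_i\}}\beta_\gamma\,z_{\gamma^-}\quad(i<r).
\end{equation}

Let $i,j<r$ be distinct. Suppose that the paths from $o$ out along $e_i$ and $e_j$ part at the vertex $w$, through the edges $\gamma'$ and $\gamma''$. Then $z_w=t_{ij}$. In $q_i-q_j$ the terms before $w$ cancel, and the terms after $w$ are $K^o$-multiples of $z_w$ times non-constant monomials in $t$. Hence
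\begin{equation}\label{eq:U}
q_{ij}=t_{ij}\,U_{ij}(t),\qquad U_{ij}\in K^o[t],\qquad U_{ij}(0)=\beta_{\gamma'}-\beta_{\gamma''}\in(K^o)^\times .
\end{equation}
Put also $U_{ir}=U_{ri}:=1$. Since all $\nu(t_\gamma)$ are positive, $U_{ij}(t)$ is a unit and $\nu(q_{ij})=d_{ij}$. So the $q_i$ are distinct, and \eqref{eq:f} defines a map $f_{c,t}\in\CM$. By Lemma~\ref{lem:trop}, $\Tr(f_{c,t})=(\Gamma,h)$.

\begin{exmp}
Let $\Gamma$ be a chain of three vertices that carry the ends $\{e_4,e_5\}$, $\{e_3\}$, and $\{e_1,e_2\}$. Let $t,t'$ be the variables of the two bounded edges, in this order. Label $e_2,e_3,e_4$ by $1$ and the remaining edges by $0$. Then $(q_1,\dots,q_5)=(0,tt',t,1,\infty)$. The cross-ratio for $I=(2,4,3,5)$ is $t\cdot\frac{1-t'}{t-1}$, a monomial times a unit.
\end{exmp}

The next lemma is not needed for assertion (1).

\begin{lem}\label{lem:bij}
If $\Gamma$ is three-valent, then every $f\in\CM$ with $\Tr(f)=(\Gamma,h)$ equals $f_{c,t}$ for exactly one $(c,t)\in\cD$.
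\end{lem}

\begin{proof}
Leave a vertex $w$ by the edge labeled $1$ (resp.\ $0$), and then follow edges labeled $0$. Let $i(w)$ (resp.\ $j(w)$) be the index of the end reached. View the second formula in \eqref{eq:points} as a linear map $(z_w)_{w\in V}\mapsto(q_i)_{i<r}$. It satisfies
\[
q_{i(w)}-q_{j(w)}=z_w,\qquad q_{j(o)}=0 .
\]
As $|V|=r-2$, it is an isomorphism onto the hyperplane $q_{j(o)}=0$.

Given $f$, take the unique coordinate in which $(q_{j(o)},q_{i(o)},q_r)=(0,1,\infty)$. This is the coordinate in which each $f_{c,t}$ is written. It is normalized, because by Lemma~\ref{lem:trop} the difference $q_{i(o)}-q_{j(o)}$ is a unit in any normalized coordinate. Now $f$ determines $c$ and the $z_w$ uniquely, and $z_o=1$. Lemma~\ref{lem:trop} gives $\nu(c)=h(o)$ and $\nu(z_w)=d_{i(w)j(w)}=\sum_{\gamma\in P_w}|\gamma|$. So $t_\gamma:=z_{\gamma^+}/z_{\gamma^-}$ defines the required point of $\cD$.
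\end{proof}

\subsection{Equations with binomial reduction}
Let $A$ be the $\pi$-adic completion of $K^o[\xi_1^{\pm1},\dots,\xi_l^{\pm1}]$, that is, the ring of Laurent series over $K^o$ whose coefficients tend to zero. An element of $A$ that reduces to a non-zero monomial is invertible, by the geometric series.

The $K^o$-algebra homomorphisms $A\to R$ are exactly the evaluations at points of $(R^\times)^l$. Indeed, the series converge at such a point, because its coordinates lie in a finite extension of $K$. Conversely, a homomorphism is determined by the images of the $\xi_i$, because $\bigcap_n\pi^nR=0$.

\begin{lem}\label{lem:free}
Let $g_1,\dots,g_l\in A$ satisfy $g_i\equiv b_i\xi^{\mu_i}\pmod\pi$, where $b_i\in(K^o)^\times$ and $\mu_i\in\ZZ^l$. Suppose that $\Delta:=|\det(\mu_1,\dots,\mu_l)|\ne0$. Then
\[
S:=A/(g_1-1,\dots,g_l-1)
\]
is a free $K^o$-module of rank $\Delta$, and the system $g_1=\dots=g_l=1$ has a solution in $(R^\times)^l$. If $\operatorname{char}k\nmid\Delta$, it has exactly $\Delta$ solutions there, all with coordinates in $K$.
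\end{lem}

\begin{proof}
Choose a set $\Omega$ of representatives for the $\Delta$ cosets of $\sum_i\ZZ\mu_i$ in $\ZZ^l$. The $g_i$ are units of $A$, so they can be substituted into any series of $A$. Consider the $K^o$-linear map
\[
\Psi\colon A^\Omega\to A,\qquad(a_\omega)\mapsto\sum_{\omega\in\Omega}a_\omega(g_1,\dots,g_l)\,\xi^\omega .
\]
Modulo $\pi$, it sends the monomial $\xi^\alpha$ in position $\omega$ to a non-zero multiple of $\xi^{\omega+\sum\alpha_i\mu_i}$. Each monomial arises exactly once in this way, so $\Psi$ is bijective modulo $\pi$. Hence $\Psi$ is surjective, by completeness. It is also injective: a non-zero element of the kernel, divided by the largest possible power of $\pi$, would give a non-zero element of the kernel modulo $\pi$.

The bijection $\Psi$ turns multiplication by $\xi_i-1$ into multiplication by $g_i-1$. Therefore, as $K^o$-modules,
\[
S\cong\big(A/(\xi_1-1,\dots,\xi_l-1)\big)^\Omega=(K^o)^\Omega .
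\]

The solutions are the $K^o$-algebra homomorphisms $S\to R$. Since $S$ is integral over $K^o$, these are the same as the homomorphisms $S\to\oF$. One exists, because $S\otimes_{K^o}\oF$ is a non-zero finite-dimensional $\oF$-algebra.

By the Smith normal form, the reduced system is equivalent in suitable monomial coordinates to $\xi_i^{\Delta_i}=b_i'$, where $b'_i\in k^\times$ and $\prod_i\Delta_i=\Delta$. So if $\operatorname{char}k\nmid\Delta$, then $S/\pi S\cong k^\Delta$ as an algebra. Idempotents lift to the complete ring $S$, which therefore splits into $\Delta$ factors of rank one. Thus $S\cong(K^o)^\Delta$ as an algebra, and the last claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:real}}
Since $(\Gamma,h)$ is defined over $K$, the set $\cD$ contains a $K$-point $(c_0,t_0)$. Its points are then $(c,t)=(c_0,t_0)\cdot\xi$ with $\xi\in T_\Lambda(R)$. Give $\xi$ coordinates by choosing a basis of $N$ and the standard basis of $\ZZ^E$. By Lemma~\ref{lem:identity} and \eqref{eq:U}, the map $f_{c,t}$ belongs to $\CW$ if and only if
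\begin{equation}\label{eq:system}
\varrho(\xi)\cdot\frac{\varrho(c_0,t_0)}{\kappa}\cdot\Phi\big(1,(U_{ij}(t))\big)=1 .
\end{equation}
The second factor is a constant, and it lies in $T_{\Lambda'}(K^o)$ by \eqref{eq:Wtr}. Each $t_\gamma$ is a coordinate of $\xi$ times an element of $\pi K^o$. So $U_{ij}(t)$ is a polynomial in $\xi$ congruent to the unit $U_{ij}(0)$ modulo $\pi$. The coordinates of the third factor are therefore series in $\xi$ that reduce to non-zero constants. In a basis of $\Lambda'$, then, \eqref{eq:system} consists of $l:=\rank\Lambda'$ equations
\[
g_i(\xi)=1,\qquad g_i\equiv b_i\xi^{\mu_i}\pmod\pi,\qquad b_i\in(K^o)^\times,
\]
where $\mu_1,\dots,\mu_l$ are the rows of the matrix of $\varrho$.

(1) By $\QQ$-regularity, this matrix has a non-zero $l\times l$ minor. Set the variables outside that minor equal to $1$. Lemma~\ref{lem:free} gives a solution in the remaining variables. The corresponding map $f_{c,t}$ lies in $\CW$ and tropicalizes to $(\Gamma,h)$.

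(2) Now the matrix is square, and $|\det\varrho|=|\CE^2|$ is not divisible by $\operatorname{char}k$. By Lemma~\ref{lem:free}, \eqref{eq:system} has exactly $|\CE^2|$ solutions, all over $K$. By Lemma~\ref{lem:bij}, they correspond bijectively to the maps in $\CW$ with tropicalization $(\Gamma,h)$. These maps are defined over $K$ by \eqref{eq:points} and \eqref{eq:f}. \qed

\section{Correspondence}\label{sec:corr}

There are finitely many combinatorial types of trees $\Gamma$ with $r$ ends, and $\varrho$ depends only on the type. Call $\kappa$ \emph{tropically general} if $\nu(\kappa)$ avoids each of the subspaces $\varrho(\Lambda_\QQ)$ that is a proper subspace of $\Lambda'_\QQ$.

\begin{thm}[Correspondence, {\cite[Theorem~5.1]{Tyo17}}]\label{thm:corr}
Suppose that $\kappa$ is tropically general, that $\operatorname{char}k$ is zero or sufficiently large, and that
\begin{equation}\label{eq:dim}
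s+\sum_{i=1}^r\rank(N/L_i)=r-3+\rank N .
\end{equation}
Then $\Tr\colon\CW\to\CW^\tr$ is onto, and each $(\Gamma,h)\in\CW^\tr$ has exactly $|\CE^2|$ preimages. They are defined over every field $K$ over which $\kappa$ and $(\Gamma,h)$ are defined.
\end{thm}

\begin{proof}
Let $(\Gamma,h)\in\CW^\tr$. By \eqref{eq:Wtr} and generality, $\varrho$ is surjective over $\QQ$. So \eqref{eq:dim} gives $|E|\ge r-3$. But always $|E|\le r-3$, with equality only for three-valent trees. Hence $\Gamma$ is three-valent and $\varrho$ is bijective over $\QQ$, which means that $\CE^1=0$ and $\CE^2$ is finite. Only finitely many orders $|\CE^2|$ occur as the type varies. If $\operatorname{char}k$ divides none of them, Theorem~\ref{thm:real}(2) applies.
\end{proof}

\begin{rem}
In the arXiv version of \cite{Tyo17} the right-hand side of \eqref{eq:dim} reads $r-1$. This is its value for $\rank N=2$, the rank implicit in the dimension count there. Other ranks call for the form above. With $r-1$, the set $\CW^\tr$ would be empty for $\rank N<2$. For $\rank N>2$ the fibers over three-valent curves would be infinite, since the variables set to $1$ in the proof of Theorem~\ref{thm:real}(1) may take any values in $(K^o)^\times$.
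\end{rem}

\section{Afterword}

The freeness in Lemma~\ref{lem:free} holds in every characteristic, so it also gives the count when $k$-regularity fails. After fixing three marked points, \eqref{eq:f} identifies $\CM$ with the variety $\CM_{0,r}\times T_N$. The \emph{multiplicity} of $f\in\CW$ is the length of the local ring of the scheme $\ev^{-1}(\kappa)$ at $f$.

\begin{prop}\label{prop:small}
Let $(\Gamma,h)\in\CW^\tr$ be $\QQ$-regular and three-valent, with $\CE^1=0$. In any characteristic, it has finitely many preimages in $\CW$, and their multiplicities add up to $|\CE^2|$.
\end{prop}

\begin{proof}
The formulas \eqref{eq:points}, with the inverse found in the proof of Lemma~\ref{lem:bij}, identify $\CM$ with the open subvariety of $T_\Lambda$ where no $U_{ij}$ vanishes. There $\ev^{-1}(\kappa)$ is cut out by \eqref{eq:system}. The preimages of $(\Gamma,h)$ are the solutions $\xi\in T_\Lambda(R)$. They are finite in number, since the algebra $S$ of this system has finite rank. Enlarge $K$ so that they are all defined over $K$, and form $A$ and $S$ over the enlarged field.

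Let $\mathfrak p\subset K^o[\xi^{\pm1}]$ be the ideal of one solution. For every $n$, the ring $K^o[\xi^{\pm1}]/\mathfrak p^n$ is finite over $K^o$, so it equals its $\pi$-adic completion $A/\mathfrak p^nA$. Hence $K[\xi^{\pm1}]$ and $A[1/\pi]$ have the same completed local ring at the solution. Its multiplicity is therefore the dimension of the corresponding local factor of $S[1/\pi]$. By Lemma~\ref{lem:free}, these dimensions add up to $|\det\varrho|=|\CE^2|$.
\end{proof}

In particular, the count in Theorem~\ref{thm:corr} holds in every characteristic if the maps are counted with their multiplicities.

\end{document}
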